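\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Lin}{{\mathcal L}}
\newcommand{\Mod}{{\mathcal M}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The Bubble Spectrum]{The Bubble Spectrum and Compactness for Critical Elliptic Systems in Potential Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $\Delta_gu_i+\sum_jA_{ij}u_j=|u_i|^{2^\star-2}u_i$ on an arbitrary closed Riemannian $n$-manifold. To every symmetric matrix $K$ we attach a finite set $\Sigma(K)$, its bubble spectrum, which in general is not its set of eigenvalues. For $n\ge7$, $\Delta_g+A$ coercive, and $\frac2{n-2}\le\theta<1$, we prove that asymptotically nonnegative solutions of bounded energy are compact under $C^{0,\theta}$-perturbations of $A$ if and only if $\frac{n-2}{4(n-1)}S_g(x)\notin\Sigma(A(x))$ for all $x$. For $0\le\theta<\frac2{n-2}$, they are compact if and only if $\frac{n-2}{4(n-1)}S_g(x)>\max\Sigma(A(x))$ for all $x$. We also obtain exact criteria in dimensions $5$ and $6$, remove conformal flatness from Hebey's compactness theorem for all $n\ge4$, and show that compactness under $C^1$-perturbations is generic when $n\ge7$.
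\end{abstract}

\maketitle
\tableofcontents

We work on a smooth closed connected Riemannian manifold $(M,g)$ of dimension $n\ge4$, with scalar curvature $S_g$ and Laplacian $\Delta_g=-\dv_g\nabla$. Given $p\ge1$ and a $C^1$-map $A$ from $M$ to the symmetric $p\times p$ matrices, we consider the system
\begin{equation}\label{Sys}
\Delta_gu_i+\sum_{j=1}^pA_{ij}(x)u_j=|u_i|^{2^\star-2}u_i,\qquad i=1,\dots,p,
\end{equation}
for $\U=(u_1,\dots,u_p)$, where $2^\star=2n/(n-2)$. Set $c_n=\frac{n-2}{4(n-1)}$ and
$$H=A-c_nS_gId_p .$$
When $H\equiv0$, each line of \eqref{Sys} is the Yamabe equation. Hebey \cite{Heb} developed the blow-up theory of \eqref{Sys}. He proved compactness of nonnegative solutions of bounded energy when $g$ is conformally flat and $H$ satisfies one of three sign conditions, and he gave examples of blow-up when these conditions fail.

Our purpose is to determine exactly which systems are compact. Bubbles that belong to different components can sit at the same place and at the same scale, and then they interact only through $A$. We are thus led to restrict the Rayleigh quotient of a matrix $K$ to the nonnegative solutions of the limit system in $\R^n$. Its critical values form a finite set $\Sigma(K)$. The main result, Theorem \ref{Main}, says that for $n\ge7$ compactness under $C^{0,\theta}$-perturbations of $A$ is equivalent to
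\begin{align*}
c_nS_g(x)&\notin\Sigma(A(x))\ \text{ for all }x&&\text{if }\tfrac2{n-2}\le\theta<1,\\
c_nS_g(x)&>\max\Sigma(A(x))\ \text{ for all }x&&\text{if }0\le\theta<\tfrac2{n-2}.
\end{align*}
The metric, the number of components, the signs of the couplings and the number of bubbles are arbitrary. To our knowledge, the transition at $\theta=\frac2{n-2}$ is new even for $p=1$.

Section \ref{Prel} contains the definitions and the properties of $\Sigma(K)$. Estimates for sums of bubbles are collected in Section \ref{Sums}. They are used in Section \ref{Bal} to derive the equations satisfied by the bubbles of a blowing-up sequence. In Section \ref{Kill} we build vector fields that are almost Killing at all the bubble centers at once. These take the place of conformal flatness, and allow us to exclude clusters without any pointwise blow-up theory. Blowing-up solutions are constructed in Section \ref{Constr}. The compactness theorems are stated, compared with earlier work, and proved in Section \ref{Cpt}.

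\section{Preliminary definitions and the bubble spectrum}\label{Prel}

We write
$$q=2^\star-1,\qquad \nu=\frac{n-2}2,\qquad \theta_n=\frac2{n-2},\qquad f(t)=|t|^{q-1}t,$$
and let $f$ act on $p$-maps component by component. The Sobolev space of $p$-maps with one derivative in $L^2$ is denoted by $H^1$, its norm by $\|\cdot\|$, and its dual by $H^{-1}$. The $L^{2n/(n+2)}$-norm, which controls the norm of $H^{-1}$, is denoted by $\|\cdot\|_*$. We fix a smooth $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We pass to subsequences freely, and often omit the index $\alpha$ of a sequence.

As in \cite{Heb}, $-A$ is \emph{cooperative} if $A_{ij}\le0$ for $i\ne j$. The system is \emph{fully coupled} if no permutation of the indices makes $A$ block diagonal throughout $M$. When both properties hold, a nonnegative solution is either zero or has all its components positive \cite[Lemma 1.1]{Heb}.

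Let $A^\alpha$ be continuous symmetric matrix fields converging uniformly to $A$. We call $(\U_\alpha)_\alpha$ \emph{admissible} if it is bounded in $H^1$,
\begin{equation}\label{SysA}
\Delta_g\U_\alpha+A^\alpha\U_\alpha=f(\U_\alpha),
\end{equation}
and the negative parts $\U_\alpha^-$ tend to $0$ in $L^{2^\star}$. Bounded sequences of nonnegative solutions are admissible. An admissible sequence \emph{blows up} if no subsequence converges in $H^1$.

Let $0\le\theta\le1$. By convergence of order $\theta$ we mean convergence in $C^0$ if $\theta=0$, in $C^{0,\theta}$ if $0<\theta<1$, and in $C^1$ if $\theta=1$. We say that \eqref{Sys} is \emph{$\theta$-compact} if, whenever $A^\alpha\to A$ to order $\theta$, every admissible sequence has a subsequence converging in $C^1$. It is \emph{$\theta$-pseudo-compact} if no such sequence of nonzero solutions converges weakly to $0$. For $\theta=1$ these properties imply compactness and pseudo-compactness in the sense of \cite{Heb}.

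We shall use the following standard consequence of the Br\'ezis--Kato argument \cite{BK} and $L^t$-theory.

\smallskip\noindent(R) \emph{Solutions of systems like \eqref{SysA}, with bounded potentials, smoothly converging metrics, and possibly a bounded source term, converge in $C^1_{loc}$ on any open set where they converge in $H^1$.}\smallskip

\noindent In particular, $\theta$-compactness means the absence of blow-up. If $\Delta_g+A$ is coercive, nonzero solutions of \eqref{SysA} stay away from $0$ in $H^1$. Then $\theta$-pseudo-compactness means the absence of blow-up with zero weak limit.

\medskip\noindent{\bf Remark 1.1:} Testing \eqref{SysA} with $\U^-$ gives
$$\int_M\bigl(|\nabla\U^-|^2+\langle A^\alpha\U^-,\U^-\rangle\bigr)=\int_M\langle A^\alpha\U^+,\U^-\rangle+\sum_i\int_M(u_i^-)^{2^\star}.$$
So $\U_\alpha^-\to0$ in $H^1$ for an admissible sequence. If the $-A^\alpha$ are cooperative and $\Delta_g+A$ is coercive, we get $\|\U_\alpha^-\|^2\le C\|\U_\alpha^-\|^{2^\star}$. In that case $\U_\alpha\ge0$ for large $\alpha$.

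\medskip Let
$$\varphi(y)=\Bigl(\frac{\sqrt{n(n-2)}}{1+|y|^2}\Bigr)^{\nu},\qquad\varphi_{\lambda,\xi}(y)=\lambda^{-\nu}\varphi\Bigl(\frac{y-\xi}\lambda\Bigr),$$
so that $\Delta\varphi=\varphi^q$ in $\R^n$. By Rey \cite{Rey} and Bianchi and Egnell \cite{BE}, the solutions in $D_1^2(\R^n)$ of $\Delta\psi=q\varphi^{q-1}\psi$ are spanned by $\psi^0=-\nu\varphi-y\cdot\nabla\varphi$ and $\psi^k=-\partial_k\varphi$, $1\le k\le n$.

For the rest of this section $n\ge5$, so that $\varphi\in L^2$. For a nonempty $I\subset\{1,\dots,p\}$, let $\Mod_I$ be the set of maps $V:\R^n\to\R^p$ with $V_i=\varphi_{\lambda_i,\xi_i}$ for $i\in I$ and $V_i=0$ for $i\notin I$. It is a manifold with coordinates $(\lambda_i,\xi_i)_{i\in I}$. Let $\Mod$ be the disjoint union of the $\Mod_I$. For a symmetric matrix $K$, define smooth functions on $\Mod$ by
$$Q_K(V)=\int_{\R^n}\langle KV,V\rangle\,dy,\qquad R_K(V)=\frac{Q_K(V)}{\|V\|_2^2}.$$
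The \emph{bubble spectrum} $\Sigma(K)$ is the set of critical values of $R_K$. By scaling,
\begin{equation}\label{Euler}
\sum_{i\in I}\bigl(\lambda_i\partial_{\lambda_i}+\xi_i\cdot\partial_{\xi_i}\bigr)Q_K=2Q_K .
\end{equation}

\begin{lem}\label{Spec}
(i) A number $z$ lies in $\Sigma(K)$ if and only if $Q_{K-zId_p}$ has a critical point.

(ii) $\Sigma(K)$ is finite, contains the diagonal entries of $K$, and $\max\Sigma(K)=\sup R_K$.

(iii) If $\max\Sigma(K)\ge0$, there exist $I$, $V\in\Mod_I$ and $t\ge0$ such that
\begin{equation}\label{Balt}
\partial_{\xi_i}Q_K(V)=0,\qquad\tfrac12\lambda_i\partial_{\lambda_i}Q_K(V)=t\lambda_i^{n-2}\qquad\text{for all }i\in I.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Euler}, $Q_{K-zId_p}$ vanishes at its critical points. This gives (i).

Consider a sequence $V_\alpha\in\Mod_I$ with $\sum\lambda_i^{n-2}=1$. Discard the indices for which $\lambda_i\to0$, and put two remaining indices in the same class if $|\xi_i-\xi_j|$ stays bounded. After a translation, each class converges to some $V^l\in\Mod$. The $L^2$-products between different classes tend to zero, so
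\begin{equation}\label{Split}
Q_K(V_\alpha)\to\sum_lQ_K(V^l),\qquad\|V_\alpha\|_2^2\to\sum_l\|V^l\|_2^2 .
\end{equation}
Applied to a maximizing sequence for $R_K$, this shows that the supremum is attained by one of the $V^l$. Also $R_K\equiv K_{ii}$ on $\Mod_{\{i\}}$.

The function $Q_K$ is a parametric integral of a semialgebraic function. By \cite{CM} it is definable in the structure $\R_{an,exp}$, which is o-minimal \cite{DM}. So $\Sigma(K)$ is a finite union of points and intervals, and by Sard's theorem it is finite. This proves (ii).

For (iii), take $I$ minimal among the sets such that $Q_K\ge0$ somewhere on $\Mod_I$. Maximize $Q_K$ on $\Mod_I\cap\{\sum\lambda_i^{n-2}=1\}$. For a maximizing sequence, some $V^l$ in \eqref{Split} has $Q_K(V^l)\ge0$. By minimality its class is all of $I$, so $V^l$ is a maximizer. It satisfies \eqref{Balt} with a Lagrange multiplier $t$, and $t=Q_K(V^l)\ge0$ by \eqref{Euler}.
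\end{proof}

\noindent{\bf Remark 1.2:} For $p=1$ we have $\Sigma(h)=\{h\}$. Let now $p=2$, $K_{11}=a$, $K_{22}=c$ and $K_{12}=b\ne0$. The convolution of two strictly decreasing radial functions has nonzero gradient away from the origin. Hence $\xi_1=\xi_2$ at a critical point in $\Mod_{\{1,2\}}$. Write $\int\varphi_{\lambda_1,0}\varphi_{\lambda_2,0}=\lambda_1\lambda_2k(t)\int\varphi^2$ with $t=\log(\lambda_1/\lambda_2)$. Then $\Sigma(K)$ consists of $a$, $c$, and the numbers $z$ such that
$$a-z=-be^{-t}(k+k')(t),\qquad c-z=-be^{t}(k-k')(t)$$
for some $t$. For these $z$ we have $\det(K-z)=b^2(k^2-k'^2-1)$, which is negative unless $t=0$. So if $a\ne c$, neither eigenvalue of $K$ belongs to $\Sigma(K)$.

If $a=c$, the equations give $k'=k\tanh t$. Up to a constant factor, $k$ is the autocorrelation of the log-concave function $\tau\mapsto e^{n\tau/2}(1+e^{2\tau})^{-\nu}$. So it is even and nonincreasing on $(0,\infty)$. Thus $t=0$ and $\Sigma(K)=\{a,a+b\}$.

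\section{Sums of bubbles}\label{Sums}

The methods of this section go back to Bahri \cite{Bah} and Rey \cite{Rey}. For related $H^1$-estimates in the scalar case, see Figalli and Glaudo \cite{FG}, Deng, Sun and Wei \cite{DSW}, and Chen and Kim \cite{CK}.

Fix $r_0>0$ with $4r_0$ less than the injectivity radius. Let $\varrho$ be smooth and nondecreasing, with $\varrho(r)=r$ on $[0,r_0]$ and $\varrho$ constant on $[2r_0,\infty)$. We consider finitely many indices $a$, each with a component $i(a)$, a sequence of centers $x_a$, and a sequence of weights $\mu_a\to0$. With $r_a=d_g(x_a,\cdot)$, let
\begin{gather*}
B_a=\Bigl(\frac{\sqrt{n(n-2)}\,\mu_a}{\mu_a^2+\varrho(r_a)^2}\Bigr)^\nu,\qquad\sigma=\sum_aB_a\,e_{i(a)},\\
D_{ab}^2=\mu_a^2+\mu_b^2+d_g(x_a,x_b)^2,\qquad\eps_{ab}=\Bigl(\frac{\mu_a\mu_b}{D_{ab}^2}\Bigr)^\nu,
\end{gather*}
where $(e_i)$ is the canonical basis of $\R^p$. We write $a\sim b$ if $a\ne b$ and $i(a)=i(b)$. Thus $a\not\sim b$ includes the case $a=b$. We assume that $\eps_{ab}\to0$ whenever $a\sim b$.

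Let $Z_a^0=\mu_a\partial_{\mu_a}B_a$. For $k\ge1$, let $Z_a^k$ be $\mu_a$ times the derivative of $B_a$ with respect to $x_a$ along the $k$th vector of an orthonormal frame. Put $\Z_a^k=Z_a^ke_{i(a)}$. In normal coordinates at $x_a$, we have $Z_a^k=\mu_a^{-\nu}\psi^k(y/\mu_a)$ for $|y|\le r_0$. Since the metric is Euclidean up to $O(|y|^2)$ there,
\begin{equation}\label{Ptw}
|Z_a^k|+(\mu_a+r_a)|\nabla B_a|+|\Delta_gB_a-B_a^q|+|\Delta_gZ_a^k-qB_a^{q-1}Z_a^k|\le CB_a .
\end{equation}

Let $\mu=\max\mu_a$ and $\eps=\max_{a\sim b}\eps_{ab}$, with $\eps=0$ if there is no such pair. Set
$$m=\mu,\quad\ell=\mu^{3/2}|\log\mu|\quad\text{if }n\ge5;\qquad m=\mu|\log\mu|^{1/2},\quad\ell=\mu\quad\text{if }n=4 .$$
Then $\mu^\nu\le\ell=o(m)$. We call $a$ \emph{leading} if $\mu_a/\mu$ has a positive limit. The norm $\|B_a\|_2$ is comparable to $m$ if $a$ is leading, and is $o(m)$ otherwise.

For $0<t<2^\star/2$ we have the classical interaction estimates (see \cite{Bah} or \cite[Appendix B]{FG})
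\begin{equation}\label{Int}
\int_MB_a^tB_b^{2^\star-t}\le C\eps_{ab}^t,\qquad\int_M\bigl(B_a^t+B_a^{2^\star-t}\bigr)\le C\mu_a^{\nu t}.
\end{equation}
Direct integration gives
\begin{equation}\label{Low}
\|B_a\|_*\le C\ell,\qquad\int_Mr_aB_aB_b\le C\ell^2,\qquad\int_MB_aB_b\le C\eps_{ab}D_{ab}^2,
\end{equation}
with an extra factor $1+|\log D_{ab}|$ in the last bound when $n=4$. For the middle bound, apply H\"older's inequality to $r_aB_a$ and $B_b$ with exponents $\frac{2n-5}{n-3}$ and $\frac{2n-5}{n-2}$.

Let $\U^0=(u_i^0)$ be a nonnegative solution of \eqref{Sys}, and let $\Lin_0=\Delta_g+A-f'(\U^0)$. Let $P$ be the $L^2$-projection onto $\ker\Lin_0$, so that $\Lin_0+P$ is invertible. Suppose $A^\alpha\to A$ in $C^0$, and let $w=w_\alpha\to\U^0$ in $C^1$. If $\U^0\equiv0$ and $\Delta_g+A$ is coercive, then $P=0$; in that case we require $w\equiv0$ and set $\kappa=0$. Otherwise we set $\kappa=1$. Define
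\begin{gather*}
\G(\Phi)=\Delta_g\Phi+(A^\alpha+P)\Phi-f(w+\Phi)+f(w),\\
\Lin=\Delta_g+A^\alpha+P-f'(w+\sigma),\qquad H^\alpha=A^\alpha-c_nS_gId_p .
\end{gather*}
Then $\G(\sigma+v)=\G(\sigma)+\Lin v-N(v)$, where
$$N(v)=f(w+\sigma+v)-f(w+\sigma)-f'(w+\sigma)v .$$
As $\|v\|+\|v'\|\to0$, we have, uniformly in $\alpha$,
\begin{equation}\label{Ncontr}
\|N(v)-N(v')\|_*=o(1)\|v-v'\| .
\end{equation}
The errors will be measured by
$$\delta=\ell+(\eps+\kappa\mu^\nu)^{s/2},\qquad s=\frac{n-1}{n-2}.$$
Note that $1<s<\min(2,q,2^\star/2)$. Finally, let $\beta_0=q\int\varphi^{q-1}\psi^0=\nu\int\varphi^q>0$ and $\beta=\beta_0\varphi(0)$.

\begin{thm}[Projected Equations]\label{Proj}
We have $\|\G(\sigma)\|_*+\|\Lin\Z_a^k\|_*\le C\delta$. If $\|v\|=O(\delta)$, then, with $i=i(a)$,
\begin{equation}\label{ProjEq}
\begin{split}
\langle\G(\sigma+v),\Z_a^k\rangle&=\sum_{b\not\sim a}\int_MH^\alpha_{i\,i(b)}B_bZ_a^k-{\bf 1}_{k=0}\Bigl(\beta\sum_{b\sim a}\eps_{ab}+\beta_0\mu_a^\nu w_i(x_a)\Bigr)\\
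&\quad+O\Bigl(\delta^2+\sum_{b\sim a}\Bigl(\frac{\mu_a}{D_{ab}}\eps_{ab}+\int_MB_aB_b\Bigr)\Bigr).
\end{split}
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: nonlinear errors.} At each point, let $M_1\ge M_2$ be the two largest numbers among $\kappa$ and the $B_b$ with $i(b)=i$. Put
$$E=f(w_i+\sigma_i)-f(w_i)-\sum_{i(b)=i}B_b^q,\qquad E'=E-qB_a^{q-1}\Bigl(w_i+\sum_{b\sim a}B_b\Bigr).$$
Expanding $f$ around the largest term gives $|E|\le CM_1^{q-1}M_2$. Where $|w_i|+\sum_{b\sim a}B_b\le B_a/2$, this sum is at most $CM_2$ and we use Taylor's formula at $B_a$. Elsewhere $B_a\le CM_2$. In both regions,
\begin{gather*}
|E|+|f'(w_i+\sigma_i)-f'(B_a)|B_a\le CM_1^{q-1}M_2\le CM_1^{q-s/2}M_2^{s/2},\\
|E'|B_a\le C\bigl(M_1^{q-1}M_2^2+M_1M_2^q\bigr)\le CM_1^{2^\star-s}M_2^s .
\end{gather*}
With \eqref{Ptw}--\eqref{Low}, the first line proves the first assertion, and the second gives $\int|E'Z_a^k|\le C\delta^2$.

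\emph{Step 2: terms containing $v$.} By symmetry of $\Lin$, $\langle\Lin v,\Z_a^k\rangle=O(\delta^2)$. We claim that $\int|N(v)_i|B_a=O(\delta^2)$. If $q\ge2$, this follows from $|N(v)_i|\le C(|w_i+\sigma_i|^{q-2}v_i^2+|v_i|^q)$. If $q<2$, then
$$|N(v)_i|\le C\min\bigl(|w_i+\sigma_i|^{q-2}v_i^2,|v_i|^q\bigr).$$
Where $B_a>2\|w\|_\infty$, we get $|N(v)_i|B_a\le CB_a^{q-1}v_i^2$. The remaining set is empty unless $\kappa=1$, and the $L^{2^\star}$-norm of $B_a$ on it is $O(\mu^{\nu/2})$. It contributes $O(\delta^q\mu^{\nu/2})$. This is $O(\delta^2)$, because $\delta\ge\mu^{\nu s/2}$ and $s(2-q)<1$. The claim follows.

Since $\langle P\sigma,\Z_a^k\rangle=O(\mu^{2\nu})$, the left side of \eqref{ProjEq} is, up to the stated error,
\begin{equation}\label{Three}
\int_M(\Delta_gB_a-B_a^q)Z_a^k+\sum_{b\not\sim a}\int_MA^\alpha_{i\,i(b)}B_bZ_a^k-q\int_MB_a^{q-1}Z_a^k\Bigl(w_i+\sum_{b\sim a}B_b\Bigr).
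\end{equation}

\emph{Step 3: the curvature term.} In polar normal coordinates $(r,\vartheta)$ at $x_a$,
$$\Delta_gB_a-B_a^q=\tfrac13\Ric_{x_a}(\vartheta,\vartheta)\,r\partial_rB_a+O(rB_a)\qquad\text{for }r\le r_0 .$$
For $n\ge5$, beta integrals give
\begin{equation}\label{Beta}
\int_{\R^n}|y|^2|\nabla\varphi|^2=n(n+2)c_n\int_{\R^n}\varphi^2 .
\end{equation}
Hence $\int(y\cdot\nabla\varphi)\psi^0=-3nc_n\int\varphi^2$, while $\int\varphi\psi^0=\int\varphi^2$. For $n=4$, we use instead $r\partial_rB_a=-2B_a+O\bigl(\mu_a^2B_a/(\mu_a^2+r^2)\bigr)$ and $3nc_n=2$. The mean of $\Ric(\vartheta,\vartheta)$ is $S_g/n$. So by \eqref{Low}, for $k=0$,
$$\int_M(\Delta_gB_a-B_a^q)Z_a^k=-c_n\int_MS_gB_aZ_a^k+O(\ell^2).$$
For $k\ge1$ the same formula holds, both integrals being $O(\ell^2)$ by oddness.

\emph{Step 4: interactions.} For $\mu_a\le R\le r_0$,
\begin{equation}\label{Mom}
q\int_{r_a\le R}B_a^{q-1}Z_a^k=\mu_a^\nu\bigl(\beta_0{\bf 1}_{k=0}+O(\mu_a/R)\bigr),\qquad\int_Mr_aB_a^q\le C\mu_a^{\nu+1}.
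\end{equation}
Thus $q\int B_a^{q-1}Z_a^kw_i={\bf 1}_{k=0}\beta_0\mu_a^\nu w_i(x_a)+O(\kappa\mu^{\nu+1})$, and $\kappa\mu^{\nu+1}\le\delta^2$. It remains to show that, for $b\sim a$ and $D=D_{ab}$,
\begin{equation}\label{Inter}
q\int_MB_a^{q-1}Z_a^kB_b={\bf 1}_{k=0}\beta\eps_{ab}+O\bigl(\eps_{ab}\mu_a/D+\ell^2\bigr).
\end{equation}
This follows from \eqref{Int} if $D\le10\mu_a$ or $d_g(x_a,x_b)>r_0$. Otherwise $\mu_b+r_b\ge D/2$ on $\{r_a\le D/4\}$, and there
$$B_b=\mu_b^\nu D^{2-n}\bigl(\varphi(0)+O((\mu_a+r_a)/D)\bigr).$$
We apply \eqref{Mom} with $R=D/4$. The complement contributes at most
$$C\mu_a^{\nu+2}\mu_b^\nu\int_{r_a\ge D/4}r_a^{-n-2}r_b^{2-n}\le C\eps_{ab}\mu_a^2/D^2 .$$
This proves \eqref{Inter}. Inserting Steps 3 and 4 in \eqref{Three} gives \eqref{ProjEq}.
\end{proof}

Let $\Z^\perp$ be the orthogonal complement in $H^1$ of the $\Z_a^k$. Let
$$\zeta_a^k=\eta(r_a/\mu_a)B_a^{q-1}\Z_a^k .$$
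By \eqref{Int}, the matrix $\langle\zeta_a^k,\Z_b^l\rangle$ converges to a positive diagonal matrix.

\begin{lem}\label{Inv}
For large $\alpha$, the map $(v,c)\mapsto\Lin v-\sum c_a^k\zeta_a^k$, where $v\in\Z^\perp$ and $c_a^k\in\R$, is an isomorphism onto $H^{-1}$ with uniformly bounded inverse.
\end{lem}

\begin{proof}
The map is Fredholm of index zero, so a uniform lower bound suffices. Suppose that $\|v\|+|c|=1$ and the image tends to zero. Testing with the $\Z_a^k$ and using Theorem \ref{Proj}, we get $c\to0$. So $\Lin v\to0$.

We have $f'(w+\sigma)\to f'(\U^0)$ in $L^t$ for $1\le t<n/2$. Hence the weak limit of $v$ lies in the kernel of $\Lin_0+P$, and $v\to0$ in $L^2$.

Now rescale the component $i=i(a)$ around $x_a$ by the factor $\mu_a$. The rescaled $w_i+\sigma_i$ is bounded in $L^{2^\star}_{loc}$, and by \eqref{Int} it converges to $\varphi$ in $L^1_{loc}$. So the weak limit $\psi\in D_1^2(\R^n)$ of $\mu_a^\nu v_i(\exp_{x_a}\mu_ay)$ solves $\Delta\psi=q\varphi^{q-1}\psi$. It is orthogonal to all the $\psi^k$, hence zero. It follows that $\int B_a^{q-1}v_i^2\to0$ for every $a$. Since $f'(w_i+\sigma_i)\le C+C\sum_{i(a)=i}B_a^{q-1}$, we obtain $\langle\Lin v,v\rangle=\|v\|^2+o(1)$. This is a contradiction.
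\end{proof}

\section{Balance equations for blow-up}\label{Bal}

Let $A^\alpha\to A$ in $C^0$, and let $(\U_\alpha)_\alpha$ be an admissible sequence which blows up. By Remark 1.1, $(\U_\alpha^+)_\alpha$ is a nonnegative Palais--Smale sequence for \eqref{Sys}. Hebey's extension \cite[Theorem 4.1]{Heb} of Struwe's theorem \cite{Str} then gives
$$\U_\alpha=\U^0+\sigma+o(1)\quad\text{in }H^1 .$$
Here $\U^0$ is a nonnegative solution of \eqref{Sys}, and $\sigma$ is a nonempty sum of bubbles as in Section \ref{Sums}. The property $\eps_{ab}\to0$ for $a\sim b$ is the usual structure relation, see \cite{BC} and \cite[Section 4]{Heb}.

We refine this decomposition in two ways. First, $\U^0$ may be degenerate, and we modify it in the manner of Brendle \cite{Bre}. We have $P\U_\alpha\to P\U^0$, and $\Lin_0+P$ is invertible. So the implicit function theorem in $W^{2,t}$, $t>n$, provides $w\to\U^0$ in $C^1$ such that
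$$\Delta_gw+A^\alpha w-f(w)+P(w-\U_\alpha)=0 .$$
When $\kappa=0$ we take $w\equiv0$. In all cases $\G(\U_\alpha-w)=0$.

Second, following Bahri and Coron \cite{BC}, we minimize $\|\U_\alpha-w-\sigma'\|$ over the sums $\sigma'$ with $\mu_a'\in[\mu_a/2,2\mu_a]$ and $d_g(x_a',x_a)\le\mu_a$. For a minimizer, $\|\sigma'-\sigma\|\to0$. Rescaling at each bubble shows that $\mu_a'/\mu_a\to1$ and $d_g(x_a',x_a)=o(\mu_a)$, so the minimizer is interior. We rename it $\sigma$. Then
\begin{equation}\label{Dec}
\U_\alpha=w+\sigma+v,\qquad v\in\Z^\perp,\qquad\|v\|=O(\delta).
\end{equation}
The last bound follows from $\Lin v=N(v)-\G(\sigma)$, Lemma \ref{Inv}, Theorem \ref{Proj} and \eqref{Ncontr}.

Set $\tilde H=H-2\diag(\U^0)$ if $n=6$, and $\tilde H=H$ otherwise.

\begin{thm}[Balance]\label{BalThm}
(i) If $n\in\{4,5\}$, the components of $\U^0$ are not all everywhere positive.

(ii) Assume $n\ge6$ or $\kappa=0$. Then $\eps=O(m^2)$ and $\delta=o(m)$. If $a\sim b$ are not both leading, then $\eps_{ab}=o(m^2)$. For every leading $a$,
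\begin{equation}\label{BalEq}
\sum_{b\not\sim a}\int_M\tilde H_{i(a)i(b)}B_bZ_a^k={\bf 1}_{k=0}\,\beta\sum_{b\sim a}\eps_{ab}+o(m^2).
\end{equation}
\end{thm}

\begin{proof}
Let $\tau=m^2+\eps+\kappa\mu^\nu$ and
$$E_a=\beta\sum_{b\sim a}\eps_{ab}+\beta_0\mu_a^\nu u^0_{i(a)}(x_a)\ge0 .$$
We have $\delta^2=o(\tau)$. Let $a\sim b$. By \eqref{Low}, $\int B_aB_b$ is $o(\eps)$ if $D_{ab}\to0$, and is $O(\mu^{2\nu})$ otherwise. So it is $o(\tau)$. If $\mu_a/D_{ab}\not\to0$, then $\mu_b=o(\mu_a)$, since $\eps_{ab}\to0$. Also $\beta\eps_{ab}\le E_b$. As $\G(\sigma+v)=0$, formula \eqref{ProjEq} becomes
\begin{equation}\label{Ind}
{\bf 1}_{k=0}E_a=\sum_{b\not\sim a}\int_MH_{i(a)i(b)}B_bZ_a^k+O\Bigl(\sum_{\mu_b=o(\mu_a)}E_b\Bigr)+o(\tau).
\end{equation}
The first sum is $O(m\|B_a\|_2)$. We argue by induction, starting from the smallest weights. This gives $E_a=o(\tau)$ if $a$ is not leading, and then $E_a=O(m^2)+o(\tau)$ if $a$ is leading.

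Suppose that $n\in\{4,5\}$ and that all the $u_i^0$ are positive. Then $m^2=o(\mu^\nu)$, so $\sum E_a=o(\tau)$. But also $\sum E_a\ge c\tau$ for some $c>0$. This proves (i).

Under the assumption of (ii), $\kappa\mu^\nu\le m^2$. So $\eps=O(m^2)+o(\eps)$, and $\tau=O(m^2)$. The stated bounds follow. The term in $u^0_{i(a)}$ in $E_a$ is $o(m^2)$ unless $n=6$. When $n=6$ we have $\beta_0=2\int\varphi\psi^0$, so
$${\bf 1}_{k=0}\beta_0\mu_a^2u^0_{i(a)}(x_a)=2\int_Mu^0_{i(a)}B_aZ_a^k+o(m^2).$$
Thus \eqref{Ind} gives \eqref{BalEq}.
\end{proof}

Let $n\ge5$, and assume $n\ge6$ or $\kappa=0$. We put two leading indices in the same \emph{group} if $d_g(x_a,x_b)=O(\mu)$. Members of a group have distinct components, because $\eps_{ab}\to0$ for $a\sim b$. Their centers converge to a common point $x_*$. After rescaling by $\mu$, the sum of their bubbles converges to some $V\in\Mod$, the \emph{profile} of the group.

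For $a$ in the group, the terms of \eqref{BalEq} with $b$ outside the group are $o(\mu^2)$ by \eqref{Low}. Dividing by $\mu^2$, we obtain, with $i=i(a)$,
\begin{equation}\label{Prof}
\partial_{\xi_i}Q_{\tilde H(x_*)}(V)=0,\qquad\tfrac12\lambda_i\partial_{\lambda_i}Q_{\tilde H(x_*)}(V)=\beta\lim\mu^{-2}\sum_{b\sim a}\eps_{ab}\ge0 .
\end{equation}

\section{Almost Killing fields and Pohozaev identities}\label{Kill}

We now show that the limit in \eqref{Prof} is zero when the potentials converge well enough. As in Druet \cite{Dru} and Druet and Hebey \cite{DH3}, the reason is that mutually attracting bubbles cannot be in equilibrium. This is detected by the Pohozaev identity for translations. On a curved manifold there are no translations, and each bubble of a cluster produces an error. The next lemma controls all these errors at once.

\begin{lem}\label{AK}
Let $x_1,\dots,x_N\in M$, and let $e\in T_{x_1}M$ be a unit vector. There is a smooth vector field $X$ on $M$ such that
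$$X(x_1)=e,\qquad\|X\|_{C^3}\le C,\qquad|L_Xg|\le C\min_jd_g(x_j,\cdot)^2,$$
where $C$ depends only on $(M,g)$ and $N$.
\end{lem}

\begin{proof}
We may assume the points are distinct. We start from a field of bounded $C^3$-norm with $X(x_1)=e$, and correct it at each point in turn. Suppose that $h=L_Xg$ and $\nabla h$ vanish at $x_1,\dots,x_{j-1}$. Let $r$ be the least of $r_0$ and the distances from $x_j$ to these points. Since $h$ is bounded in $C^2$, we have $|h(x_j)|\le Cr^2$ and $|\nabla h(x_j)|\le Cr$. In normal coordinates at $x_j$, put
$$Y^k=\tfrac12h_{kl}(0)y^l+\tfrac14\bigl(\partial_lh_{ki}+\partial_ih_{kl}-\partial_kh_{li}\bigr)(0)\,y^ly^i .$$
Then $(L_Yg)_{kl}=\partial_kY^l+\partial_lY^k+O(|y|^2)=h_{kl}+O(|y|^2)$. The field $\eta(4|y|/r)Y$ is bounded in $C^3$, independently of $r$. It vanishes at $x_j$ and near the earlier points. Subtracting it from $X$ completes the step. After $N$ steps, the bound on $L_Xg$ follows from Taylor's formula.
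\end{proof}

We keep the notation of Section \ref{Bal}, and assume $n\ge6$ or $\kappa=0$. Let
$$T(\U)=\sum_i\Bigl(du_i\otimes du_i-\Bigl(\frac12|\nabla u_i|^2-\frac1{2^\star}|u_i|^{2^\star}\Bigr)g\Bigr).$$
For any vector field $Y$, integration by parts gives
\begin{equation}\label{Stress}
\int_M\langle\Delta_g\U-f(\U),\nabla_Y\U\rangle=\frac12\int_M\langle T(\U),L_Yg\rangle .
\end{equation}
Let $X$ be given by Lemma \ref{AK}, applied to all the centers $x_a$, and let $\chi$ be a cutoff function. Taking $Y=\chi X$ and using \eqref{SysA}, we find for $\U=\U_\alpha$ that
\begin{equation}\label{Poh}
\int_MT(\U)(\nabla\chi,X)+\frac12\int_M\chi\langle T(\U),L_Xg\rangle+\int_M\chi\langle A^\alpha\U,\nabla_X\U\rangle=0 .
\end{equation}
Let $\rho=\min_ar_a$. Then $|L_Xg|\le C\rho^2$, and for all $a$ and $b$,
\begin{equation}\label{Weight}
\rho^2\bigl(|\nabla B_a||\nabla B_b|+B_a^qB_b\bigr)\le CB_aB_b .
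\end{equation}

\begin{thm}[No Clusters]\label{NoCl}
Assume $n\ge6$ or $\kappa=0$. If $A^\alpha\to A$ to order $\theta_n$, then $\eps=o(m^2)$. In particular, for $n\ge5$, the profile of every group is a critical point of $Q_{\tilde H(x_*)}$.
\end{thm}

\begin{proof}
Define $d$ by $(\mu/d)^{n-2}=m^2$. Thus $d=\mu^{1-\theta_n}$ if $n\ge5$, and $d=|\log\mu|^{-1/2}$ if $n=4$. We have $d\to0$, $\mu=o(d)$ and $\kappa d^n=o(m^2)$.

Suppose that $\eps_{ab}\ge cm^2$ for some $a\sim b$ and $c>0$. By Theorem \ref{BalThm}, $a$ and $b$ are leading, and $d_g(x_a,x_b)$ is comparable to $d$. We use the coordinates $y\mapsto\exp_{x_a}(dy)$. Let $y_1,\dots,y_L$ be the distinct finite limits of the centers in these coordinates. Let
$$\gamma_l=\varphi(0)\sum_{a'}\Bigl(\lim\frac{\mu_{a'}}\mu\Bigr)^\nu e_{i(a')},\qquad\Gamma(y)=\sum_l\gamma_l|y-y_l|^{2-n},$$
where the first sum runs over the centers that tend to $y_l$. We have $\|v\|=o(m)$ and $\kappa d^n=o(m^2)$. So by \eqref{Dec}, the gradient of $d^\nu m^{-1}\U_\alpha(\exp_{x_a}dy)$ converges to $\nabla\Gamma$ in $L^2_{loc}(\R^n\setminus\{y_1,\dots,y_L\})$.

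Fix $l$ and a unit vector $e\in\R^n$. Let $\chi=\eta(|y-y_l|/R)$, with $R$ fixed so small that the support $\Omega$ of $\chi$ contains no other $y_j$. Let $\Omega'$ be the support of $\nabla\chi$. Choose $X$ with $X(x_a)=e$. Since $X$ is bounded in $C^1$, it is $e+o(1)$ on $\Omega$. By \eqref{Dec},
$$\int_\Omega|\U|^2=O(m^2),\qquad\int_{\Omega'}\bigl(|\U|^2+|\U|^{2^\star}\bigr)=o(m^2).$$
So the first term of \eqref{Poh} is
$$\frac{m^2}d\Bigl(\int_{\R^n}T_0(\nabla\chi,e)\,dy+o(1)\Bigr),\qquad T_0=\sum_i\Bigl(\nabla\Gamma_i\otimes\nabla\Gamma_i-\frac12|\nabla\Gamma_i|^2Id_n\Bigr).$$
By \eqref{Weight}, the second term is $O(m^2+\|v\|^2+\kappa d^n)=O(m^2)$.

For the third term, we write $A^\alpha=A'+A''$ with
$$\|\nabla A'\|_\infty=o(1/d),\qquad\|A''\|_\infty=o(m/d).$$
If $n=4$, take $A''=0$. If $n\ge5$, let $A'-A$ be the mollification of $A^\alpha-A$ at scale $\mu$. The two norms are then $O(1)+o(\mu^{\theta_n-1})$ and $o(\mu^{\theta_n})$, as required. The contribution of $A''$ is at most $C\|A''\|_\infty\|\U\|_{L^2(\Omega)}\|\nabla\U\|_2=o(m^2/d)$. That of $A'$ is
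$$-\frac12\int_M\Bigl(\dv(\chi X)\langle A'\U,\U\rangle+\chi\langle(\nabla_XA')\U,\U\rangle\Bigr)=o(m^2/d).$$

It follows that $\int T_0(\nabla\chi,e)\,dy=0$. The tensor $T_0$ is divergence free away from the poles. Computing its flux through small spheres around $y_l$, we find that this integral is a nonzero multiple of $\langle\gamma_l,\partial_e\Gamma^l(y_l)\rangle$, where $\Gamma^l=\Gamma-\gamma_l|y-y_l|^{2-n}$. Hence
$$\sum_{j\ne l}\langle\gamma_l,\gamma_j\rangle\frac{y_l-y_j}{|y_l-y_j|^n}=0\qquad\text{for all }l .$$
Taking the scalar product with $y_l$ and summing over $l$, we get
$$\sum_{j<l}\langle\gamma_l,\gamma_j\rangle|y_l-y_j|^{2-n}=0 .$$
All the terms are nonnegative, and the one coming from $a$ and $b$ is positive. This contradiction proves that $\eps=o(m^2)$. The last assertion follows from \eqref{Prof}.
\end{proof}

At a larger scale, the same identity gives a first order condition on the blow-up point.

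\begin{thm}[First Order Condition]\label{Grad}
Assume $n\ge7$, or $n\in\{5,6\}$ and $\kappa=0$. If $A^\alpha\to A$ in $C^1$, there are $x_*\in M$ and critical points $V^1,\dots,V^L$ of $Q_{H(x_*)}$, $L\ge1$, such that
$$\sum_{l=1}^LQ_{\nabla_eH(x_*)}(V^l)=0\qquad\text{for all }e\in T_{x_*}M .$$
\end{thm}

\begin{proof}
Fix a leading $a$, and let $x_*=\lim x_a$. Let $\bar r=\mu^{4/(2n-3)}$ if $n\ge7$, and $\bar r=|\log\mu|^{-1}$ otherwise. Choose $r\in[\bar r,C\bar r]$ such that no center lies in $\{r/2\le r_a\le4r\}$. We use \eqref{Poh} with $\chi=\eta(r_a/r)$ and $X(x_a)\to e$, where $|e|=1$. Sums over $b$ below run over the centers in $\{r_a<r/2\}$.

By Theorem \ref{BalThm}, $\delta^2=O(\mu^{2+\theta_n})$. The choice of $\bar r$ then ensures that
$$\mu^{n-2}r^{1-n}+\delta^2r^{-1}+\kappa r^{n-1}=o(\mu^2).$$
So every term containing $\nabla\chi$ is $o(\mu^2)$. Also, on the support of $\chi$, the map $\U_\alpha-\sum_bB_be_{i(b)}$ is $o(\mu)$ in $H^1$, and the integral of its $2^\star$th power is $o(\mu^2)$. Since $\dv X=o(1)$ there, integrating by parts turns the third term of \eqref{Poh} into
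$$-\frac{\mu^2}2\sum_lQ_{\nabla_eA(x_*)}(V^l)+o(\mu^2).$$
Here the $V^l$ are the profiles of the groups in $\{r_a<r/2\}$. They are critical points of $Q_{H(x_*)}$ by Theorem \ref{NoCl}.

In the second term of \eqref{Poh}, the cross terms are $o(\mu^2)$. This follows from \eqref{Weight}, the Cauchy--Schwarz inequality, and $\int B_bB_{b'}=o(\mu^2)$ for $b\sim b'$. By \eqref{Stress}, applied to each $B_b$, this term is therefore
$$\sum_b\int_M\chi(\Delta_gB_b-B_b^q)\nabla_XB_b+o(\mu^2).$$
In polar normal coordinates $(t,\vartheta)$ at $x_b$, the volume density is
$$J=1-\frac{t^2}6\Ric(\vartheta,\vartheta)-\frac{t^3}{12}(\nabla_\vartheta\Ric)(\vartheta,\vartheta)+O(t^4),$$
and $\Delta_gB_b-B_b^q=-J^{-1}\partial_tJ\,\partial_tB_b$. We have $\partial_t\langle X,\partial_t\rangle=\frac12L_Xg(\partial_t,\partial_t)=O(t^2)$, so $\langle X,\partial_t\rangle=\langle X(x_b),\vartheta\rangle+O(t^3)$.

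The region $t\ge r/2$ contributes $o(\mu^2)$. On $t\le r/2$, where $\chi=1$, the quadratic part of $J$ contributes zero by parity. By the contracted Bianchi identity, the mean over the sphere of $(\nabla_\vartheta\Ric)(\vartheta,\vartheta)\langle X,\vartheta\rangle$ is $\frac2{n(n+2)}\nabla_XS_g$. Using \eqref{Beta}, the $b$th integral is
$$\frac{\nabla_eS_g(x_*)}{2n(n+2)}\int_{t\le r/2}t^2(\partial_tB_b)^2dy+o(\mu^2)=\frac{c_n}2\nabla_eS_g(x_*)\|B_b\|_2^2+o(\mu^2).$$
Adding the terms of \eqref{Poh} and dividing by $\mu^2$ proves the theorem.
\end{proof}

\section{Blowing-up solutions}\label{Constr}

Here we show that every solution of \eqref{Balt} arises from blow-up. We solve the system up to Lagrange multipliers, and then absorb the multipliers in the potential. Adapting the potential to a prescribed solution is an idea of Druet and Hebey \cite{DH1}. Concentrated perturbations of the potential were used by Robert and V\'etois \cite{RV1} to produce clusters near the Yamabe equation.

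\begin{thm}[Blow-up]\label{Blow}
Let $n\ge5$, and let $A$ be smooth with $\Delta_g+A$ coercive. Suppose that $V\in\Mod_I$ and $t\ge0$ satisfy \eqref{Balt} with $K=H(x_*)$, for some $x_*\in M$. Then there are potentials $A^\alpha$ and an admissible sequence which blows up with zero weak limit. The $A^\alpha$ converge to $A$ to every order $\theta<1$ if $t=0$, and to every order $\theta<\theta_n$ if $t>0$. If $-A$ is cooperative, the $A^\alpha$ are smooth, the $-A^\alpha$ are cooperative, and the solutions are nonnegative.
\end{thm}

\begin{proof}
\emph{Step 1: the configuration.} Dilating $V$, which multiplies $t$ by a positive factor, we may assume $\max\lambda_i=1$. Let $\mu\to0$, $d=\mu^{1-\theta_n}$ and $z_1=x_*$. If $t>0$, choose a second point $z_2$ at distance $(\beta/t)^{1/(n-2)}d$ from $z_1$. For each $z_l$ and each $i\in I$, take a bubble in the component $i$ with center $\exp_{z_l}(\mu\xi_i)$ and weight $\mu\lambda_i$. Set
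$$\omega=\mu|\log\mu|^2\ \text{ if }t=0,\qquad\omega=\mu^{\theta_n}=\mu/d\ \text{ if }t>0 .$$

Let $\bar A^\alpha=A$, except when $n=5$ and $t>0$. In that case let
$$\bar A^\alpha=A+\eta\Bigl(\frac{d_g(x_*,\cdot)}{Cd}\Bigr)\bigl(H(x_*)-H\bigr),$$
with $C$ so large that the cutoff equals $1$ at all the centers. The $\bar A^\alpha$ are bounded in $C^1$ and converge uniformly to $A$, hence converge to every order $\theta<1$. If $-A$ is cooperative, so is $-\bar A^\alpha$. We apply Section \ref{Sums} with these potentials and $\kappa=0$. Since $d\le\mu^{\theta_n}$ for $n\ge6$, in all cases
$$H^\alpha(x_a)=H(x_*)+O(\omega).$$
If $t>0$, each $a$ has exactly one partner $b\sim a$, and
$$\beta\eps_{ab}=t\lambda_{i(a)}^{n-2}\mu^2\bigl(1+O(\omega)\bigr).$$
We have $2s=2+\theta_n$ and $d^2\le\mu^{\theta_n}$. So in both cases the error in \eqref{ProjEq} is $O(\mu^2\omega)$.

\emph{Step 2: the multipliers.} By Lemma \ref{Inv}, Theorem \ref{Proj} and \eqref{Ncontr}, the contraction principle gives $v\in\Z^\perp$ with $\|v\|=O(\delta)$, and numbers $c_a^k$, such that $\U=\sigma+v$ solves
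\begin{equation}\label{Mult}
\Delta_g\U+\bar A^\alpha\U-f(\U)=\sum c_a^k\zeta_a^k .
\end{equation}
Transport the frame at $z_l$ to the nearby centers. In normal coordinates at $z_l$, the corresponding $B_a$ and $Z_a^k$ then differ from their Euclidean models by $O((\mu+r_a)B_a)$. Bubbles attached to different points $z_l$ have $\int B_aB_b=O(\mu^2d^2)$. So \eqref{Low} and \eqref{Balt} give
$$\sum_{b\not\sim a}\int_MH^\alpha_{i(a)i(b)}B_bZ_a^k={\bf 1}_{k=0}\,t\lambda_{i(a)}^{n-2}\mu^2+O(\mu^2\omega).$$
The main terms in \eqref{ProjEq} cancel. Testing \eqref{Mult} with the $\Z_a^k$, we get $c_a^k=O(\mu^2\omega)$.

\emph{Step 3: absorption.} By (R), $\mu^\nu\U(\exp_{z_l}\mu y)\to V$ in $C^1_{loc}(\R^n)$. Hence, on the support of $\zeta_a^k$, we have $u_{i(a)}\ge c\mu^{-\nu}$ and $|\nabla u_{i(a)}|\le C\mu^{-\nu-1}$. Also $|\zeta_a^k|+\mu|\nabla\zeta_a^k|\le C\mu^{-\nu-2}$. So the functions $h_i=-u_i^{-1}\sum c_a^k(\zeta_a^k)_i$, extended by zero, satisfy
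\begin{equation}\label{Bump}
|h_i|\le C\omega,\qquad|\nabla h_i|\le C\omega/\mu .
\end{equation}
Their $C^{0,\theta}$-norms are $O(\omega\mu^{-\theta})$, which tends to zero in the stated range of $\theta$. Now $\U$ solves \eqref{SysA} with $A^\alpha=\bar A^\alpha+\diag(h_i)$. Since $|\U^-|\le|v|$, the sequence is admissible. It converges to zero weakly but not strongly.

If $-A$ is cooperative, then $\U\ge0$ by Remark 1.1. Each component is then positive or identically zero, by the maximum principle. So $\U$ is smooth by \eqref{Mult}, and so is $A^\alpha$.
\end{proof}

\begin{cor}\label{Six}
Let $n=6$, and let $A$ be smooth, with $-A$ cooperative and $\Delta_g+A$ coercive. Let $\U^0$ be a nonnegative solution of \eqref{Sys}. If \eqref{Balt} holds with $K=H(x_*)-2\diag(\U^0(x_*))$, then the conclusions of Theorem \ref{Blow} hold with weak limit $\U^0$.
\end{cor}

\begin{proof}
Each $u_i^0$ is positive or identically zero, so $\U^0$ is smooth. Let $\chi$ be a cutoff function equal to $1$ near $x_*$, and let $\tilde A=A-2\chi\diag(\U^0)$. If the support of $\chi$ is small, $\Delta_g+\tilde A$ is coercive. The preceding proof, applied to $\tilde A$, gives nonnegative blowing-up solutions of
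$$\Delta_g\Phi+(\tilde A+\diag(h_i))\Phi=f(\Phi).$$
Since $q=2$, the map $\U^0+\Phi$ solves \eqref{SysA} with $A^\alpha=A+\diag(h_i')$, where
$$h_i'=\bigl(h_i+2(1-\chi)u_i^0\bigr)\frac{\Phi_i}{u_i^0+\Phi_i}\ \text{ if }u_i^0>0,\qquad h_i'=h_i\ \text{ if }u_i^0\equiv0 .$$
On the support of $h_i$, the quotient is bounded and has gradient $O(1/\mu)$. So its product with $h_i$ still satisfies \eqref{Bump}. On the support of $1-\chi$, we have $\Phi\to0$ in $C^1$ by (R). The required convergence of $A^\alpha$ follows.
\end{proof}

\section{Criteria for pseudo-compactness and compactness}\label{Cpt}

For the Yamabe equation, the compactness problem was raised by Schoen \cite{Sch}; see also Khuri, Marques and Schoen \cite{KMS}. For $\Delta_gu+hu=u^q$, with bounded energy and potentials converging in $C^1$, Druet \cite{Dru,Dru2} proved that blow-up forces $h=c_nS_g$ at some point, or $h=c_nS_g+2u^0$ when $n=6$. Robert and V\'etois \cite{RV2} proved a converse when this equality holds to first order. The energy bound cannot be dropped, by the examples of Chen, Wei and Yan \cite{CWY}.

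For \eqref{Sys}, the closest results are Hebey's theorem for conformally flat metrics \cite[Theorem 9.1]{Heb} and the work of Druet and Hebey \cite{DH2} on solutions of locally low energy. The strongly coupled system, whose nonlinearity is $(\sum u_j^2)^{2/(n-2)}u_i$, was studied on arbitrary manifolds by Druet and Hebey \cite{DH3} and by Druet, Hebey and V\'etois \cite{DHV}. There a bubble is a constant vector times a scalar bubble, and the conditions on $A$ are algebraic.

For $n\ge5$, $0\le\theta<1$, and a symmetric matrix field $K$ on $M$, we say that $K$ satisfies $(C_\theta)$ if, for every $x\in M$,
$$c_nS_g(x)>\max\Sigma(K(x))\ \text{ when }\theta<\theta_n,\qquad c_nS_g(x)\notin\Sigma(K(x))\ \text{ when }\theta\ge\theta_n .$$

\begin{thm}[Compactness Criterion]\label{Main}
Let $(M,g)$ be a closed manifold of dimension $n\ge5$, let $p\ge1$, and let $A$ be smooth with $\Delta_g+A$ coercive. Let $0\le\theta<1$.

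(i) The system \eqref{Sys} is $\theta$-pseudo-compact if and only if $A$ satisfies $(C_\theta)$.

(ii) If $n\ge7$, it is $\theta$-compact if and only if $A$ satisfies $(C_\theta)$.

(iii) If $n=5$, $-A$ is cooperative, and the system is fully coupled, it is $\theta$-compact if and only if $A$ satisfies $(C_\theta)$.

(iv) If $n=6$ and $-A$ is cooperative, it is $\theta$-compact if and only if $A-2\diag(\U^0)$ satisfies $(C_\theta)$ for every nonnegative solution $\U^0$ of \eqref{Sys}, including $\U^0\equiv0$.

When $-A$ is cooperative, these equivalences remain true if only smooth potentials $A^\alpha$ and nonnegative solutions are allowed in the definitions.
\end{thm}

\begin{proof}
Note that $\Sigma(H(x))=\Sigma(A(x))-c_nS_g(x)$.

We first prove that the conditions are sufficient. Suppose that $A^\alpha\to A$ to order $\theta$, and that an admissible sequence blows up. In case (i) we may assume that its weak limit is zero, so $\kappa=0$. In case (iii), the weak limit is either zero or positive in all components, so $\kappa=0$ by Theorem \ref{BalThm}(i). In cases (ii) and (iv), $n\ge6$. Thus \eqref{Prof} holds in all cases, for the profile $V$ of any group. By \eqref{Euler}, $Q_{\tilde H(x_*)}(V)\ge0$. So $\max\Sigma(\tilde H(x_*))\ge0$ by Lemma \ref{Spec}(ii). If $\theta\ge\theta_n$, Theorem \ref{NoCl} and Lemma \ref{Spec}(i) give $0\in\Sigma(\tilde H(x_*))$. In both ranges of $\theta$, the relevant condition $(C_\theta)$ fails at $x_*$.

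Conversely, suppose that $A$ violates $(C_\theta)$ at $x_*$. By Lemma \ref{Spec}, \eqref{Balt} has a solution for $K=H(x_*)$, with $t=0$ if $\theta\ge\theta_n$, and with some $t\ge0$ if $\theta<\theta_n$. By Theorem \ref{Blow}, the system is neither $\theta$-pseudo-compact nor $\theta$-compact. In case (iv) we use Corollary \ref{Six} instead. When $-A$ is cooperative, both constructions give smooth potentials and nonnegative solutions.
\end{proof}

For $C^1$-perturbations, the topology used in \cite{Heb}, almost every shift of any potential gives a compact system.

\begin{thm}[Generic Compactness]\label{Gen}
Let $n\ge7$ and let $A$ be smooth. For almost every $t\in\R$, the system with potential $A+tId_p$ is $1$-compact.
\end{thm}

\begin{proof}
For $L\ge1$, consider the smooth function
$$\Psi_L(x,V^1,\dots,V^L)=\frac{\sum_lQ_{H(x)}(V^l)}{\sum_l\|V^l\|_2^2}\qquad\text{on }M\times\Mod^L .$$
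Suppose the system with potential $A+tId_p$ is not $1$-compact. By Theorem \ref{Grad}, the function $\sum_lQ_{H(x)+tId_p}(V^l)$ has a critical point on $M\times\Mod^L$ for some $L$. By \eqref{Euler}, it vanishes there. Hence $-t$ is a critical value of $\Psi_L$. By Sard's theorem, these values form a null set.
\end{proof}

Finally, we remove conformal flatness from Hebey's theorem.

\begin{cor}\label{CorHeb}
Let $n\ge4$, and let $A$ be of class $C^1$ with $\Delta_g+A$ coercive. Suppose that $\langle H(x)z,z\rangle\ne0$ for all $x\in M$ and all nonzero $z\in[0,\infty)^p$. Then \eqref{Sys} is $1$-pseudo-compact. It is $1$-compact in each of the following cases:

(a) $n\ge7$;

(b) $n=6$ and the numbers $\langle H(x)z,z\rangle$ are negative;

(c) $n\in\{4,5\}$, $-A$ is cooperative, and the system is fully coupled.
\end{cor}

\begin{proof}
Suppose that blow-up occurs, with zero weak limit or in one of the cases (a)--(c). As in the proof of Theorem \ref{Main}, we have $n\ge6$ or $\kappa=0$.

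If $n\ge5$, Theorem \ref{NoCl} and \eqref{Euler} give $V\in\Mod$ with $Q_{\tilde H(x_*)}(V)=0$. This is impossible, since $V\ge0$ and the integrand has a strict sign.

If $n=4$, let $x_*$ be the limit of a leading center. Let $\sigma'$ be the sum of the $B_ae_{i(a)}$ over the leading $a$ with $x_a\to x_*$. We have $\|Z_a^0-B_a\|_2=O(\mu)=o(m)$, and $\eps=o(m^2)$ by Theorem \ref{NoCl}. Summing \eqref{BalEq} with $k=0$ over these $a$, and using \eqref{Low}, we get
$$\int_M\langle H(x_*)\sigma',\sigma'\rangle=o(m^2).$$
But $\sigma'\ge0$, so the absolute value of this integral is at least $cm^2$ for some $c>0$. This is a contradiction.
\end{proof}

\noindent{\bf Remark 6.1:} Each of the three sets of hypotheses in \cite[Theorem 9.1]{Heb} implies the hypothesis of Corollary \ref{CorHeb}. All the conclusions of that theorem therefore hold on every closed manifold. Moreover, $\max\Sigma(K)=\max_iK_{ii}$ when $-K$ is cooperative. So for such couplings, Hebey's condition $A_{ii}<c_nS_g$ for all $i$ is exactly $(C_\theta)$ with $\theta<\theta_n$.

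\medskip\noindent{\bf Remark 6.2:} Let $n\ge7$, $p=2$, $A_{11}=A_{22}=a$ and $A_{12}=b$, with $\Delta_g+A$ coercive. Let $\theta_n\le\theta<1$. By Remark 1.2, the system is $\theta$-compact if and only if $c_nS_g$ never equals $a$ or $a+b$. The value $a+b$ accounts for the examples on the sphere in \cite[Remark 9.1]{Heb}. The other eigenvalue $a-b$ plays no role, and $H$ may be indefinite or singular.

\medskip\noindent{\bf Remark 6.3:} Let $n\ge7$ and $p=1$, with $\Delta_g+h$ coercive. If $h<c_nS_g$, the equation is $\theta$-compact for all $\theta$. If $h>c_nS_g$, it is $\theta$-compact exactly when $\theta\ge2/(n-2)$. So the $C^1$-convergence in Druet's theorem can be weakened to convergence in $C^{0,2/(n-2)}$, and the exponent cannot be lowered.

\medskip\noindent{\bf Remark 6.4:} For $n=4$, and for $\theta=1$, we obtain sufficient conditions only. When $-A$ is not cooperative, the solutions of Theorem \ref{Blow} may have small negative parts. For such couplings and exactly nonnegative solutions, we claim only the sufficiency parts of Theorem \ref{Main}.

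\begin{thebibliography}{99}
\bibitem{Bah} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. Ser. 182, Longman, 1989.
\bibitem{BC} A. Bahri and J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, \emph{Comm. Pure Appl. Math.} 41 (1988), 253--294.
\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} 100 (1991), 18--24.
\bibitem{Bre} S. Brendle, Convergence of the Yamabe flow for arbitrary initial energy, \emph{J. Differential Geom.} 69 (2005), 217--278.
\bibitem{BK} H. Br\'ezis and T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, \emph{J. Math. Pures Appl.} 58 (1979), 137--151.
\bibitem{CK} H. Chen and S. Kim, Sharp quantitative stability of the Yamabe problem, arXiv:2404.13961.
\bibitem{CWY} W. Chen, J. Wei and S. Yan, Infinitely many solutions for the Schr\"odinger equations in $\R^N$ with critical growth, \emph{J. Differential Equations} 252 (2012), 2425--2447.
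\bibitem{CM} R. Cluckers and D. J. Miller, Stability under integration of sums of products of real globally subanalytic functions and their logarithms, \emph{Duke Math. J.} 156 (2011), 311--348.
\bibitem{DSW} B. Deng, L. Sun and J. Wei, Sharp quantitative estimates of Struwe's decomposition, arXiv:2103.15360.
\bibitem{DM} L. van den Dries and C. Miller, On the real exponential field with restricted analytic functions, \emph{Israel J. Math.} 85 (1994), 19--56.
\bibitem{Dru} O. Druet, From one bubble to several bubbles: the low-dimensional case, \emph{J. Differential Geom.} 63 (2003), 399--473.
\bibitem{Dru2} O. Druet, \emph{La notion de stabilit\'e pour des \'equations aux d\'eriv\'ees partielles elliptiques}, Ensaios Matem\'aticos 19, 2010.
\bibitem{DH1} O. Druet and E. Hebey, Blow-up examples for second order elliptic PDEs of critical Sobolev growth, \emph{Trans. Amer. Math. Soc.} 357 (2005), 1915--1929.
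\bibitem{DH2} O. Druet and E. Hebey, Sharp asymptotics and compactness for local low energy solutions of critical elliptic systems in potential form, \emph{Calc. Var. Partial Differential Equations} 31 (2008), 205--230.
\bibitem{DH3} O. Druet and E. Hebey, Stability for strongly coupled critical elliptic systems in a fully inhomogeneous medium, \emph{Anal. PDE} 2 (2009), 305--359.
\bibitem{DHV} O. Druet, E. Hebey and J. V\'etois, Bounded stability for strongly coupled critical elliptic systems below the geometric threshold of the conformal Laplacian, \emph{J. Funct. Anal.} 258 (2010), 999--1059.
\bibitem{FG} A. Figalli and F. Glaudo, On the sharp stability of critical points of the Sobolev inequality, \emph{Arch. Ration. Mech. Anal.} 237 (2020), 201--258.
\bibitem{Heb} E. Hebey, Critical elliptic systems in potential form, \emph{Adv. Differential Equations} 11 (2006), 511--600; numbering as in arXiv:math/0507358.
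\bibitem{KMS} M. Khuri, F. C. Marques and R. Schoen, A compactness theorem for the Yamabe problem, \emph{J. Differential Geom.} 81 (2009), 143--196.
\bibitem{Rey} O. Rey, The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent, \emph{J. Funct. Anal.} 89 (1990), 1--52.
\bibitem{RV1} F. Robert and J. V\'etois, Examples of non-isolated blow-up for perturbations of the scalar curvature equation on non locally conformally flat manifolds, \emph{J. Differential Geom.} 98 (2014), 349--356.
\bibitem{RV2} F. Robert and J. V\'etois, Blowing-up solutions for second-order critical elliptic equations: the impact of the scalar curvature, arXiv:1912.09376.
\bibitem{Sch} R. Schoen, On the number of constant scalar curvature metrics in a conformal class, in \emph{Differential Geometry}, Pitman Monogr. Surveys Pure Appl. Math. 52, Longman, 1991, 311--320.
\bibitem{Str} M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, \emph{Math. Z.} 187 (1984), 511--517.
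\end{thebibliography}

\end{document}
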